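\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{\bf On series counting polyhedral maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map is polyhedral if it is $3$-connected and has face-width at least three.
Tutte counted the polyhedral maps on the sphere, while in positive genus their number was known only asymptotically.
We show that on every orientable surface their generating function is a rational function of $\sqrt{1-4x}$, and that this remains true under any stronger lower bound on the face-width.
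More generally, any condition on the lengths of the short homotopy classes can be imposed on essentially irreducible maps of bounded face degrees without leaving the field generated by the planar series.
For the polyhedral triangulations of the torus we find a closed formula.
The proofs combine Budd's substitution on the universal cover with a decomposition along leftmost geodesics.
\end{abstract}

\section{Introduction}

Tutte \cite{T63} and Mullin \& Schellenberg \cite{MS} counted the rooted $3$-connected planar maps, which are the combinatorial types of convex polyhedra.
Their counterparts on other surfaces are the \emph{polyhedral maps}, in which each face is bounded by a cycle and two faces meet in at most a vertex or an edge.
Unconstrained maps of any genus have been counted exactly since the work of Bender \& Canfield \cite{BC}, who showed that their generating function is a rational function of $\sqrt{1-12x}$.
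For polyhedral maps the obstacle is that short \emph{non-contractible} cycles must be excluded as well as contractible ones.

Earlier work avoids this obstacle in one of two ways.
The asymptotic results \cite{BGRW,BG,CFGMN,FKMS} treat the maps with a short non-contractible cycle as an error term.
The exact results impose the constraint on the universal cover only.
This was done bijectively on the torus by Fusy \& L\'ev\^eque \cite{FL1,FL2}, and in every genus for even face degrees by Budd \cite{Budd}, extending the planar results of \cite{BF,BoG}.
Beyond the sphere, the only exact formula for polyhedral maps that we know of is that of Gao \& Wang \cite{GW} for triangulations of the projective plane.
On the torus even the triangulations have been counted only by computer generation \cite{SL}.

Our starting point is the main idea of \cite{Budd}.
The substitution of face weights by which Bouttier \& Guitter \cite{BoG} remove short cycles from planar maps can be performed in the universal cover, and it is the same substitution in every genus.
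We observe that it also preserves the length of every homotopy class.
The non-contractible cycles may therefore be dealt with first, in maps that are otherwise unconstrained, and this is done by an induction on the topology.

\subsection{Main results}

Maps are drawn on closed oriented surfaces and are considered up to orientation-preserving homeomorphism.
A \emph{dart} is an oriented edge, a \emph{rooted} map has a distinguished dart, and a \emph{cycle} is a simple closed walk.
The \emph{edge-width} is the length of a shortest non-contractible cycle.
The \emph{face-width} is the least number of points in which a non-contractible closed curve meets the graph.
A map of genus $g\geq1$ is polyhedral if and only if it is $3$-connected and has face-width at least $3$ \cite[Proposition 5.5.12]{MT}.

\begin{theorem}\label{thm:poly}
Fix $g\geq 1$ and count rooted maps of genus $g$ with a weight $x$ per edge.
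\begin{enumerate}
\item[(a)] For each $k\geq 3$, the generating function of $3$-connected maps of face-width at least $k$ is a rational function of $\sqrt{1-4x}$. In particular this holds for polyhedral maps.
\item[(b)] For each $k\geq1$, the generating function of all maps of face-width at least $k$ is a rational function of $\sqrt{1-12x}$.
\end{enumerate}
\end{theorem}

It follows that these counting sequences satisfy linear recurrences with polynomial coefficients.
The theorem is a case of a more general one.
A map is \emph{essentially $d$-irreducible} if in its universal cover every cycle has length at least $d$, and every cycle of length $d$ is the contour of a face.
Every map is essentially $0$-irreducible.
A free homotopy class $\alpha$ of oriented closed curves is \emph{primitive} if it is non-trivial and not a proper power, as is the case for every non-contractible cycle.
We write $\ell(\alpha)$ for the length of a shortest closed walk in $\alpha$.
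A \emph{length condition} is a property of maps that, for some fixed $L$, depends only on the function $\min(\ell,L+1)$ on primitive classes, up to homeomorphism.
For example, one may prescribe the edge-width, the length of a shortest non-separating cycle, or the number of primitive classes of each length up to $L$ together with their intersection numbers.

\begin{theorem}\label{thm:main}
Let $d\geq0$ and let $\Delta$ be a finite set of integers that are at least $\max(d,1)$.
There exist algebraic power series $R^{(d)},S^{(d)}$ in $(x_j)_{j\in\Delta}$ with the following property.
For every $g\geq1$ and every length condition $\cC$, consider the rooted essentially $d$-irreducible maps of genus $g$ that have face degrees in $\Delta$ and satisfy $\cC$.
Their generating function, with a weight $x_j$ per face of degree $j$, belongs to the field
\[ K=\Q\big((x_j)_{j\in\Delta},R^{(d)},S^{(d)}\big). \]
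If $\Delta$ consists of even numbers, the same is true for the bipartite maps among them.
\end{theorem}

The series $R^{(d)},S^{(d)}$ are the planar series of \cite{BoG}, recalled in Section~\ref{sec:subst}.
The proof gives no convenient expression for the rational functions, so we solve the first case separately.
A triangulation of positive genus is polyhedral precisely when it has no loops or multiple edges, that is, when it is a simplicial complex.

\begin{theorem}\label{thm:torus}
Let $U$ be the power series defined by $U=x(1+U)^4$.
The generating function of rooted polyhedral triangulations of the torus, with a weight $x$ per vertex, is
\[ \frac{U^7N(U)}{(1-3U)^2(1-U)^4}=2x^7+195x^8+8386x^9+230657x^{10}+4868540x^{11}+\cdots, \]
where
\begin{align*}
N(U)={}&2+119U+1646U^2-710U^3-7668U^4+10789U^5\\
&-900U^6-8051U^7+6742U^8-2080U^9+114U^{10}+45U^{11}.
\end{align*}
\end{theorem}

The proof does not use that a simplicial torus has at least seven vertices, so the factor $U^7$ is an independent check, as is the coefficient $2$ for the two orientations of the seven-vertex torus.
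Dividing the coefficient of $x^n$ by $12n$ counts unrooted tori with the inverse order of their full symmetry group as weight.
For $n=9,10,11$ this gives about $77.6$, $1922.1$ and $36882.9$, to be compared with the unweighted numbers $112$, $2109$ and $37867$ of \cite{SL}.

\subsection{Questions}

\begin{enumerate}
\item {\bf Is there an algebraic analogue on non-orientable surfaces?} A one-sided class has no leftmost geodesic, so our decomposition does not apply as it stands.
\item {\bf What are the denominators?} In Theorem~\ref{thm:torus} a sixth power of $1+U$ cancels between the various contributions, and we have no explanation for this.
\item {\bf Can the dependence on the width be made explicit?} The dependence on the irreducibility parameter found in \cite{Budd} is polynomial, whereas we treat each width separately.
\end{enumerate}

\subsection{Outline}

In Section~\ref{sec:subst} we collect the known results on unconstrained maps and show that the substitution preserves length conditions.
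Section~\ref{sec:length} imposes a length condition on unconstrained maps and proves Theorems~\ref{thm:poly} and~\ref{thm:main}.
The torus is treated in Section~\ref{sec:torus}.

\section{Substitution for the contractible cycles}\label{sec:subst}

\subsection{Unconstrained maps}

Fix $D\geq d$ with $D\geq\max\Delta$.
A map may have labelled, rooted \emph{boundary faces}, which carry no weight and are regarded as punctures.
Every other face has some degree $j\leq D$ and weight $x_j$.
Unrooted maps are counted with a factor $1/|\Aut|$.
Put
\[ \xi=y^{-1}+S+Ry,\qquad v_k=[y^k]\Big(\xi-\sum_{j=1}^D x_j\xi^{j-1}\Big), \]
where $R=1+\cdots$ and $S=0+\cdots$ are the algebraic power series determined by $v_0=0$ and $v_1=1$.
Let $\cO$ be the ring of series $P/Q$, where $P$ and $Q$ are polynomials over $\Q$ in $x_1,\ldots,x_D,R,S$ and the series $Q$ has non-zero constant term.
It is closed under partial derivatives, by implicit differentiation.

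We use two planar formulas, for which see \cite[Chapter 3]{Ey}, \cite{BoG} and \cite[Section 2.3]{BGM2}.
The generating functions $W_l$ of planar maps with one boundary face of degree $l$ satisfy $\sum_{l\geq0}W_l\,\xi^{-l-1}=\sum_{k\geq1}v_ky^k$, or equivalently
\begin{equation}\label{eq:disk}
W_l=[y^0]\;\xi^l\,(y^{-1}-Ry)\sum_{k\geq1}v_ky^k .
\end{equation}
A \emph{tight cylinder} is a planar map with two boundary faces of degree $l$ that are not separated by a shorter cycle.
Tight cylinders, including the bare cycle, have generating function $lR^l$.

\begin{proposition}\label{prop:known}
For $g\geq0$ and $n\geq1$, the generating function of genus-$g$ maps with $n$ boundary faces of given degrees belongs to $\cO$.
When the odd-indexed variables are set to zero, the same holds for properly two-coloured maps with prescribed colours at the roots.
\end{proposition}
\begin{proof}
Set $\gamma=\sqrt R$ and $y=1/(\gamma\zeta)$, and let $W(\zeta)=\sum_{k\geq1}v_ky^k$.
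By \cite[Chapter 3]{Ey} (see also \cite{BGM2}), the series in question are Laurent coefficients of the differentials that topological recursion associates with $\xi(\zeta)$ and $W(\zeta)$.
These are iterated residues at $\zeta=\pm1$.
They are polynomials in the $x_j$, $S$, $\gamma^{\pm1}$ and the inverses of the derivatives of $W(\zeta)-W(1/\zeta)$ at $\zeta=\pm1$.
These two derivatives are non-zero at the origin.
The construction is invariant under $(\gamma,\zeta)\mapsto(-\gamma,-\zeta)$, so the result lies in $\cO$.

For two-coloured maps, Chapuy \& Fang \cite[Theorems 2.1 and 2.2]{CF} express the unrooted generating function in finitely many linear combinations $e_1,e_2,\ldots$ of the $x_{2j}R^j$.
It is a polynomial in these and in $(1-e_1)^{-1}$, $(1+e_2)^{-1}$ for $g\geq2$, and a linear combination of $\log(1-e_1)$ and $\log(1+e_2)$ for $g=1$.
For $g=0$ we have \eqref{eq:disk}.
Boundary faces are obtained by differentiating, with a larger $D$ if necessary, and then setting the extra variables to zero.
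Prescribing the colour of a root divides the result by two.
\end{proof}

\subsection{The substitution preserves lengths}

The next proposition is due to Bouttier \& Guitter \cite{BoG} in the plane, and to Budd \cite{Budd} in higher genus for even degrees and without a length condition.
We repeat their argument in the form we need.
If there are boundary faces, irreducibility refers to the universal cover of the punctured surface, and cycles of length $d$ must bound non-boundary faces.

\begin{proposition}\label{prop:subst}
For $1\leq d\leq D$ there are algebraic series $X_1,\ldots,X_d$ in $x_d,\ldots,x_D$, without constant term, such that
\[ F^{(d)}(x_d,\ldots,x_D)=F^{(0)}(X_1,\ldots,X_d,x_{d+1},\ldots,x_D). \]
Here $F^{(d)}$ counts the essentially $d$-irreducible members of any of the following families: maps of genus $g\geq1$ satisfying a length condition, two-coloured such maps, planar maps with one boundary face of given degree, and tight cylinders.
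\end{proposition}
\begin{proof}
Let $G_d=x_d+\cdots$ count the rooted plane maps of girth $d$ whose outer contour is a $d$-cycle.
We claim that
\begin{equation}\label{eq:step}
F^{(d-1)}\big|_{x_{d-1}=0}=F^{(d)}(G_d,x_{d+1},\ldots,x_D),
\end{equation}
where no variable is set to zero if $d=1$.
The left side counts the maps whose universal cover has girth at least $d$.
Finite sets of faces of the cover satisfy
\begin{equation}\label{eq:submod}
|\partial(A\cup B)|+|\partial(A\cap B)|\leq|\partial A|+|\partial B|,
\end{equation}
and the boundary of a non-empty one contains a cycle.
So if the interiors of two $d$-cycles overlap, their union is the interior of a $d$-cycle.
There are finitely many $d$-cycles up to deck transformations.
Hence each lies within a maximal one, and the maximal interiors are disjoint.
The deck group is torsion-free and acts freely on faces, so it stabilizes none of these interiors, and they project to disjoint open disks.
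Emptying these disks leaves an essentially $d$-irreducible map, the \emph{core}.

Conversely, fill each face of degree $d$ of a core with a map counted by $G_d$.
Let $A$ be the interior of a cycle of length at most $d$ in the new cover.
If $A$ overlaps a filled face $B$, then $|\partial(A\cap B)|\geq d=|\partial B|$, so $|\partial(A\cup B)|\leq|\partial A|$ by \eqref{eq:submod}.
Repeating this enlarges $A$ to a union of faces of the core with boundary length at most $d$, which must be a single face of degree $d$.
Thus the new cover has girth at least $d$, and its maximal $d$-cycles bound the filled faces.
The two constructions are mutually inverse.
The factors $1/|\Aut|$ agree by the orbit-stabilizer formula for the action of the automorphisms of the core on its fillings.

A path of length $p$ across a filled face, whose ends are at distance $a\leq d/2$ along the contour, satisfies $p+a\geq d$ and hence $p\geq a$.
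Any walk can therefore be pushed into the core without becoming longer.
So a map and its core have the same function $\ell$, and one is tight or bipartite if and only if the other is.
This proves \eqref{eq:step} in each family.

Finally $G_d=W_d^{(d-1)}|_{x_{d-1}=0}-\Cat(d/2)$, where the Catalan number counts trees and is zero for odd $d$.
By induction $G_d$ is algebraic, and it can be inverted with respect to $x_d$.
Algebraic series are closed under composition and inversion, so iterating \eqref{eq:step} gives the $X_j$.
\end{proof}

Let $R^{(d)},S^{(d)}$ be the result of substituting the $X_j$ in $R,S$, with $R^{(0)}=R$ and $S^{(0)}=S$.
If the outer degree is $l\leq d$, the only $d$-irreducible planar maps are trees and the $d$-cycle.
Hence, as in \cite{BoG},
\begin{equation}\label{eq:trivial}
W_l^{(d)}=\Cat(l/2)+x_d\,\mathbf 1_{l=d}\qquad(1\leq l\leq d).
\end{equation}

\begin{lemma}\label{lem:X}
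Each $X_j$ is a polynomial in $x_{d+1},\ldots,x_D$, $S^{(d)}$, $R^{(d)}$ and $1/R^{(d)}$.
\end{lemma}
\begin{proof}
By \eqref{eq:disk}, $W_l-v_{l+1}$ is a polynomial in $R,S,v_1,\ldots,v_l$.
After the substitution, $v_0=0$, $v_1=1$ and \eqref{eq:trivial} therefore give $v_0,\ldots,v_{d-1}$ as polynomials in $R^{(d)},S^{(d)}$.
Since $v_k+x_{k+1}R^k$ is a polynomial in $R,S,x_{k+2},\ldots,x_D$, we can solve successively for $X_d,\ldots,X_1$.
\end{proof}

\section{Generating functions with a length condition}\label{sec:length}

The goal of this section is the following statement, in which contractible cycles are not restricted.

\begin{proposition}\label{prop:length}
Let $F_\cC$ count the maps of genus $g\geq1$ that satisfy a length condition $\cC$, or the two-coloured such maps.
Then $\partial F_\cC/\partial x_j\in\cO$ for all $j$.
\end{proposition}

We will sort maps with boundaries into finitely many types that are compatible with gluing.
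All types but one can be cut along a canonical short walk, and the remaining type is counted by subtraction.
The use of finitely many boundary types is familiar from the theory of graphs of bounded tree-width.
Leftmost geodesics are borrowed from the slice decomposition \cite{BoG}, and their closed version from \cite{BGM1}.

\subsection{Pieces}

A \emph{frame} is a compact connected oriented surface $\Sigma$ with $n\geq1$ boundary circles, each subdivided into labelled vertices and edges.
Its \emph{complexity} is the triple $(g,n,P)$, where $g$ is the genus and $P$ the number of boundary edges.
Complexities are ordered lexicographically.
A \emph{piece} is an extension of the boundary graph that cuts $\Sigma$ into disks, up to homeomorphisms fixing the boundary pointwise.
It has at least one face and no automorphisms.

Let $\Gamma$ be a graph without isolated vertices in a frame or a closed surface, containing the boundary.
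Cutting along $\Gamma$ produces frames, which we call its \emph{parts}.
The maps that contain a labelled copy of $\Gamma$ correspond bijectively to the tuples of pieces on the parts.
Up to homeomorphism there are finitely many $\Gamma$ with a given number of edges.

\begin{lemma}\label{lem:parts}
Suppose that each component of $\Gamma$ meets the boundary of the frame $\Sigma$ or contains a non-contractible cycle.
Then each part has $(g',n')\leq(g,n)$.
In case of equality, the complement of a slightly shrunk copy of that part consists of $n$ annuli, called \emph{collars}, each containing one boundary circle of $\Sigma$.
\end{lemma}
\begin{proof}
Clearly $g'\leq g$.
If $g'=g$, then each component of the complement is planar and is attached along a single circle.
It contains a component of $\Gamma$, so it is not a disk and must contain a boundary circle of $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:total}
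The generating function of all pieces on a given frame belongs to $\cO$.
\end{lemma}
\begin{proof}
Consider the maps of genus $g$ with $n$ boundary faces of the degrees prescribed by the frame, and cut along the contours of these faces.
The argument of Lemma~\ref{lem:parts}, with boundary faces in place of boundary circles, shows that every other part has $(g',n')\leq(g,n)$.
Each of its boundary edges is opposite to a side of a boundary face, so $P'\leq P$.
If its complexity is $(g,n,P)$, it borders every side of every boundary face, and its complement consists of $n$ disks.
The contours are then disjoint cycles.
So the series of Proposition~\ref{prop:known} equals the required series plus a polynomial in the series of frames of lower complexity, and we conclude by induction.
\end{proof}

\subsection{Leftmost geodesics and types}

A \emph{class} of a frame is either an \emph{arc class}, meaning a non-trivial homotopy class of paths between two boundary vertices, or a \emph{closed class}, meaning a primitive free homotopy class.
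A \emph{geodesic} of a class $\alpha$ in a piece is a walk in $\alpha$ of minimal length $\ell(\alpha)$.

The darts leaving a boundary vertex are ordered from left to right.
The leftmost one runs along the boundary with $\Sigma$ on its right, and the rightmost one runs along the boundary with $\Sigma$ on its left.
At an inner vertex reached by a given dart, the darts that do not backtrack are also ordered from left to right.
The \emph{leftmost geodesic} of an arc class takes at each step the leftmost dart that can be completed to a geodesic.

For a closed class $\alpha$, extend $\Sigma$ by open annuli along its boundary and pass to the cover associated with $\alpha$, which is an open annulus.
As $\alpha$ is primitive in a free group, each closed walk $w$ in $\alpha$ has a unique closed lift $\tilde w$, and this lift has winding number one.

\begin{lemma}\label{lem:left}
The lifts of the geodesics of a closed class are cycles, and no two of them traverse an edge in opposite directions.
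There is one, the \emph{leftmost}, whose left side is contained in the left side of every other.
\end{lemma}
\begin{proof}
An integer circulation of winding number $m\geq1$ decomposes into directed cycles with winding numbers $0$ or $\pm1$, so it has at least $m\ell(\alpha)$ edges.
For $m=1$ equality forces a single cycle.
For $m=2$ we see that there is no cancellation in a sum $\tilde w_1+\tilde w_2$.
If $A_1,A_2$ are the left sides of $\tilde w_1,\tilde w_2$, then the boundaries of $A_1\cap A_2$ and $A_1\cup A_2$ have winding number one and total length at most $2\ell(\alpha)$.
Both are therefore lifts of geodesics.
Since there are finitely many geodesics, a smallest left side exists.
\end{proof}

Fix $L$, and call a class \emph{short} if $\ell(\alpha)\leq L$.
We give each short class a \emph{tag}.
An arc class is tagged \emph{left}, \emph{right} or \emph{active} according as its leftmost geodesic starts with the leftmost dart, the rightmost dart or an inner dart.
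If the tag is right, then all its geodesics start with the rightmost dart.
A closed class is tagged by its leftmost geodesic if that is a boundary circle, and is \emph{active} otherwise.
The \emph{profile} of a piece drawn on $\Sigma$ is the set of its short classes with their lengths and tags.
Its \emph{type} is the profile up to homeomorphisms fixing the boundary pointwise.

\begin{lemma}\label{lem:finite}
Each frame has finitely many types, and at most one of them has no active class.
\end{lemma}
\begin{proof}
By a theorem of Juvan, Malni\v{c} \& Mohar \cite{JMM}, a family of pairwise non-homotopic closed curves on a compact surface, in which each curve meets itself and each other curve at most $k$ times, has size bounded in terms of $k$ and the surface.
Walks of length at most $L$ can be perturbed so that this holds with $k=O(L^2)$.
This bounds the number of short closed classes.
It also bounds the number of short arc classes with given ends: after attaching a band between the ends, they close up to pairwise non-homotopic curves.
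The profile can be read from the boundary and the leftmost geodesics of the short classes.
These form a graph of bounded size, so there are finitely many types.

Suppose that no class is active.
The leftmost geodesic of a short arc class then starts along the boundary.
What remains of it is again a leftmost geodesic, so by induction it stays on the boundary.
Hence all short classes, lengths and tags are found by considering boundary walks only, and they depend only on the frame.
\end{proof}

The \emph{cut} of an active closed class is its leftmost geodesic.
The cut of an active arc class is its leftmost geodesic, stopped as soon as it returns to the boundary or revisits a vertex.

\begin{lemma}\label{lem:replace}
Let $\pp,\pp'$ be maps on the same frame or closed surface that contain $\Gamma$ and have the same profile on each part.
Then they have the same short classes, with the same lengths.
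On a frame they have the same profile, and if the cut of an active class in $\pp$ lies in $\Gamma$, then it is also the cut of that class in $\pp'$.
\end{lemma}
\begin{proof}
Let $w$ be a geodesic of a short class in one of the maps.
If it meets $\Gamma$, it splits into darts of $\Gamma$ and \emph{excursions} through the interior of parts.
Each excursion is a geodesic of a short arc class of its part.
Replace it by the leftmost geodesic of that class in the other map.
If $w$ avoids $\Gamma$, it is a geodesic of a closed class of a part, and we replace it in the same way.
The resulting walk $w'$ is homotopic to $w$ and has the same length.
By symmetry the lengths agree, and $w'$ is a geodesic.
The class of an excursion cannot be tagged right, so we also have:
\begin{quote}
$(*)$ the replacement of an excursion starts in the same corner of the same part, and not with the rightmost dart of that corner.
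\end{quote}

Let $\alpha$ be a short arc class whose leftmost geodesic in $\pp$ starts with a walk $\eta$ in $\Gamma$, which is either a boundary dart or the cut.
By replacement, $\eta$ extends to a geodesic in $\pp'$.
Suppose that some geodesic of $\pp'$ follows an initial segment of $\eta$ and then leaves strictly to the left of the next dart of $\eta$.
It does so along $\Gamma$ or through a corner lying to the left of that dart.
By $(*)$ its replacement in $\pp$ also leaves strictly to the left, which is impossible.
So the leftmost geodesic in $\pp'$ starts with $\eta$.
This settles the tags and cuts of arc classes.

Now let $\alpha$ be a short closed class whose leftmost geodesic $w$ in $\pp$ lies in $\Gamma$.
Then $w$ is a geodesic in $\pp'$.
Suppose that the leftmost one in $\pp'$ is $v\neq w$, so that $\tilde v$ has a dart strictly to the left of $\tilde w$.
We show that the replacement $\tilde v'$ also has one, contradicting the choice of $w$.
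If the dart lies over $\Gamma$, it is retained.
Otherwise it lies in a lifted part situated to the left of $\tilde w$, and there are two cases.

If it belongs to an excursion, then by $(*)$ the first dart $e$ of the replacement is an inner dart of the lifted part or has this part on its right.
So $e$ is not a dart of $\tilde w$.
By Lemma~\ref{lem:left} it is not the reverse of one either, and hence it lies strictly to the left.

If $v$ avoids $\Gamma$, then $\tilde v'$ lies in the closure of the lifted part, and we are done unless $\tilde v'=\tilde w$.
In that case $v'$ is a boundary circle of the part and has the part on its left.
As the profiles agree, this circle is also leftmost in the corresponding piece of $\pp'$.
This is absurd, because $v$ is a geodesic of the same class in the interior of the part.

Thus $w$ is leftmost in $\pp'$, which settles the tags and cuts of closed classes.
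\end{proof}

\subsection{Cutting lowers the complexity}

For a piece $\pp$, let $A(\pp)$ be the set of its active arc classes if there are any, and the set of its active closed classes otherwise.

\begin{lemma}\label{lem:cut}
Let $\eta$ be the cut of a class in $A(\pp)$, and let $\Gamma=\partial\Sigma\cup\eta$.
No part has higher complexity than $\Sigma$.
If some part has the same complexity, then there is exactly one other part, and its complexity is lower.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parts} we may assume that some part $\Sigma'$ has the same $(g,n)$ as $\Sigma$.
Then $\eta$ lies in the collar of a boundary circle $c$.

\emph{The cut is an arc returning to the boundary.}
Together with a path $\beta$ along $c$ it bounds a disk, which is the other part.
Since $\eta$ is geodesic, $|\eta|\leq|\beta|$, so $\Sigma'$ has perimeter $P-|\beta|+|\eta|\leq P$.
The disk has lower complexity unless $\Sigma$ is itself a disk.
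In that case the bound applies to both parts.
It is strict when $\beta$ is the boundary path to the left of $\eta$, since otherwise the class would be tagged left.

\emph{The cut is an arc revisiting a vertex.}
It consists of a path $a$ followed by a cycle $c'$, which is non-contractible since $\eta$ is geodesic.
In particular $\Sigma$ is not a disk.
Within the collar, $ac'$ is homotopic to $c^{\pm1}a$, so $|c'|\leq|c|$.
The parts are a disk and $\Sigma'$, in which $c'$ replaces $c$.

\emph{The cut is closed.}
Then no arc class is active.
We first show that $\eta$ avoids the boundary.
Otherwise it contains a subwalk between boundary vertices that begins and ends with inner edges.
The classes of this subwalk and of its reverse are short, and both must be tagged left.
Their leftmost geodesics lie on the boundary and keep $\Sigma$ on their right.
Their concatenation is contractible and winds a positive number of times around a boundary circle.
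So $\Sigma$ is a disk, which has no closed class, a contradiction.

Being primitive, $\eta$ is homotopic to $c^{\pm1}$ in the collar, and so contains a cycle of the same class.
By minimality it is that cycle, and $|\eta|\leq|c|$.
The parts are an annulus and $\Sigma'$, in which $\eta$ replaces $c$.
The annulus has lower complexity unless $\Sigma$ is itself an annulus.
In that case the bound applies to both parts, and $\eta$ is strictly shorter than the boundary circle on its left, because $\eta$ is leftmost.
\end{proof}

\begin{proposition}\label{prop:types}
The generating function $F_\tau$ of the pieces of any type $\tau$ belongs to $\cO$.
\end{proposition}
\begin{proof}
We use induction on the complexity.
The \emph{unknowns} are the finitely many $F_\tau$ on the frames of the current complexity.

Let $\tau$ have an active class.
The number $N_\tau=|A(\pp)|>0$ depends only on $\tau$.
We count the pairs $(\pp,\alpha)$ with $\pp$ of type $\tau$ and $\alpha\in A(\pp)$ according to the cut $\eta$ of $\alpha$.
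A closed cut is given a starting point in each of the $|\eta|$ possible ways, with weight $1/|\eta|$.
There are finitely many configurations $(\Sigma,\eta)$ up to homeomorphism.
Fix one, and fill its parts with pieces.
Pieces of the same type can be drawn with the same profile.
So by Lemma~\ref{lem:replace}, the types of these pieces determine both the type of the glued piece $\pp$ and the number of classes in $A(\pp)$ with cut $\eta$.
We obtain a finite sum
\begin{equation}\label{eq:system}
N_\tau F_\tau=\sum c_{\eta;\tau_1,\ldots,\tau_r}\,F_{\tau_1}\cdots F_{\tau_r}
\end{equation}
with rational coefficients.
By Lemma~\ref{lem:cut}, each product either contains no unknown, or is one unknown times a series of lower complexity.
The latter series lies in $\cO$ and has no constant term.

On each frame, the series of the type without active classes equals the series of Lemma~\ref{lem:total} minus the other $F_\tau$.
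Eliminating it turns \eqref{eq:system} into a square linear system $(I+M)\mathbf F=\mathbf b$ over $\cO$, in which the entries of $M$ have no constant term.
Its determinant has constant term $1$ and is thus invertible in $\cO$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
The series $j\,\partial F_\cC/\partial x_j$ counts maps with a rooted, unweighted face of degree $j$.
Cut along the contour of this face, which can be embedded in finitely many ways.
By Lemma~\ref{lem:replace}, whether $\cC$ holds depends only on the embedding and on the types of the other parts.
The series is therefore a polynomial in the $F_\tau$.

For two-coloured maps we colour all frames and all graphs $\Gamma$ as well, and use the second statement of Proposition~\ref{prop:known} in Lemma~\ref{lem:total}.
Nothing else changes.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:poly} and~\ref{thm:main}}

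By Proposition~\ref{prop:subst}, $F^{(d)}_\cC=F_\cC(X_1,\ldots,X_d,x_{d+1},\ldots,x_D)$.
Set $x_j=0$ for $j\notin\Delta$.
The denominators of elements of $\cO$ keep a non-zero constant term under these substitutions.
So by Proposition~\ref{prop:length} and Lemma~\ref{lem:X}, the substituted partial derivatives of $F_\cC$ and the $X_j$ lie in $K$.
The field $K$ is algebraic over $\Q((x_j)_{j\in\Delta})$ and hence closed under differentiation.
By the chain rule, the rooted series $\sum_j jx_j\,\partial F^{(d)}_\cC/\partial x_j$ lies in $K$.
This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:poly} we use the classical bijection between maps with $n$ edges and two-coloured quadrangulations with $n$ faces, in which each face is joined to its corners.
The edge-width of the quadrangulation is twice the face-width of the map.
Take $\Delta=\{4\}$ and $x_4=x$, so that $S=0$.
For $d=0$ we have $R=1+3xR^2$, which gives (b).

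A $2$-cycle of the quadrangulation is a face visiting a vertex twice, and a $4$-cycle is a pair of faces sharing two vertices.
Thus the map is polyhedral if and only if the quadrangulation has no $2$-cycle and each of its $4$-cycles bounds a face (see also \cite{CFGMN}).
When the edge-width is at least $6$, this means that it is essentially $4$-irreducible.
Indeed, its cycles of length at most $4$ then lift to cycles, and the projection of any cycle of the cover contains a cycle.
For $d=4$, equations \eqref{eq:disk} and \eqref{eq:trivial} read $R+v_3=1$ and $2R^2+3Rv_3=2+x$.
Hence $R^{(4)}=\frac12(3-\sqrt{1-4x})$, which gives (a).\qed

\section{Polyhedral triangulations of the torus}\label{sec:torus}

\subsection{Building blocks}

Take $d=2$, $\Delta=\{3\}$ and $x_3=z$.
The maps are then the \emph{essentially simple} triangulations, whose universal cover has no loops or multiple edges.
A torus with $n$ vertices has $2n$ triangles, so we put $x=z^2$.
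We drop the superscript on $R$ and $S$.
Equations \eqref{eq:disk} and \eqref{eq:trivial} give $S=-v_2=zR^2$ and $R=1+S^2$, so $S^2=U$ and $R=1+U$.

Let $\kappa_k$ count the simple triangulations of a rooted $k$-gon, and put $\kappa_2=1$.
Decomposing an arbitrary boundary into simple ones gives $\xi=W^{-1}+\sum_{k\geq2}\kappa_kW^{k-1}$ with $W=y-Sy^2$.
This yields Brown's formula \cite{Br} in the form
\[ \kappa_k=S^{k-2}\big((1+U)\Cat(k-2)-U\Cat(k-1)\big). \]
For a cyclic word $\omega$ labelling the corners of a polygon, let $[\omega]$ count the simple triangulations with no chord between equal letters.
By inclusion-exclusion, $[\omega]$ is the sum, over non-crossing sets of such chords, of $(-1)^{\#\text{chords}}$ times the product of the $\kappa_k$ of the regions.
We need
\begin{align*}
\delta&=\kappa_3^2=U(1-U)^2, &\lambda&=[uvuw]=U-U^2-U^3,\\
\Pi&=[uvuwp]=S^3(3-4U-3U^2), & B&=[uvuwpw]=U^2(6-7U-10U^2-3U^3),
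\end{align*}
\vspace{-2em}
\begin{align*}
H&=[uvuwup]=U^2(4-3U-9U^2-5U^3-U^4),\\
J&=[uvuuwu]=U^2(4-3U-8U^2-7U^3-2U^4),\\
O&=[uvuwupuq]=U^3(22-4U-68U^2-82U^3-48U^4-15U^5-2U^6).
\end{align*}
With $\pi=\kappa_3\Pi$ we also have $[uvuv]=\lambda-\delta$, $[uvuvuw]=H-\pi$ and
\[ H_3=[uvuvuv]=H-3\pi+3\delta\kappa_4-\delta^2. \]

From now on tori are essentially simple and are counted with weight $x^n/|\Aut|$.
Their rooted generating function is $U/(1-3U)^2$ by Fusy \& L\'ev\^eque \cite{FL1}.
Rooting is the operator $6x\frac{d}{dx}=\frac{6U(1+U)}{1-3U}\frac{d}{dU}$, so the unrooted series is
\[ F_{\rm ess}=\tfrac1{24}\log\frac{1+U}{1-3U}. \]
The class of a loop or $2$-cycle is a primitive vector of $\mathbb Z^2$, taken up to sign in this section.
Cycles of classes $a$ and $b$ share at least $|\det(a,b)|$ vertices.

A \emph{fan} at $u$ is a set of $r\geq1$ $2$-cycles of one class through $u$, whose other vertices are distinct.
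Consecutive cycles bound a quadrilateral, counted by $\lambda$ if loops at $u$ are forbidden.
With a sign $-1$ per cycle, fans have total weight $-\varphi$, and fans with $r\geq2$ have total weight $\Lambda$, where
\[ \varphi=\frac1{1+\lambda}=\frac{1}{(1+U)^2(1-U)},\qquad \Lambda=1-\varphi=\lambda\varphi . \]

\begin{lemma}\label{lem:fill}
Let $\Gamma$ be a union of $2$-cycles on the torus that has cycles of different classes and no contractible $2$-cycle.
The loopless tori containing $\Gamma$ are obtained by filling its faces independently, each with a triangulation counted by $[\omega]$, where $\omega$ lists the vertices at its corners.
\end{lemma}
\begin{proof}
The graph $\Gamma$ is connected and its faces are disks.
Every edge of its lift lies on a bi-infinite lift of a $2$-cycle, so the lifted faces are simple polygons.
It remains to show that a filling creates no double edge in the cover.
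Take one enclosing a minimal region.
Its ends lie over distinct vertices $u,v$.
As the fillings are simple, it encloses an edge of the lift of $\Gamma$, and hence a segment of a lifted $2$-cycle running between its two ends.
This segment has odd length, at least $3$ by minimality.
One of the two edges then forms, with an edge of that $2$-cycle, a simple closed curve in a non-primitive class, which is impossible.
\end{proof}

\subsection{Loops and single classes}

\begin{lemma}\label{lem:loopless}
Loopless tori have generating function
\[ F_0=F_{\rm ess}-\tfrac12\log(1+U)+\tfrac14\kappa_4-\tfrac16\delta . \]
Loopless tori with a distinguished class that contains a $2$-cycle have generating function
\[ V=-\tfrac12\log(1-U)-\tfrac12\lambda-\tfrac12(\varphi J-\Lambda\delta)+\tfrac14(\kappa_4^2-\delta^2). \]
\end{lemma}
\begin{proof}
We first count tori with an oriented class of length $l\in\{1,2\}$.
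In the annular cover of this class, two shortest cycles share at most $l-1$ vertices, so the shortest cycles are linearly ordered.
The torus is therefore a cyclic sequence of \emph{gaps}, that is, of non-trivial tight cylinders whose only shortest separating cycles are their boundaries.
A short contractible cycle cannot straddle two gaps, so the gaps may be chosen independently.
Let $\theta$ count gaps with one boundary rooted.
Tight cylinders are linear sequences of gaps, so $1/(1-\theta)=R^l$ by Proposition~\ref{prop:subst}.
Cyclic sequences are then counted by $l\log R$.

For $l=2$ we must discard the cyclic sequences in which one vertex belongs to all the shortest cycles, as these give a pinched surface.
They are the cyclic sequences of quadrilateral gaps around that vertex.
The linear such sequences are counted by $1+\lambda$, so we subtract $\log(1+\lambda)$.
For unoriented classes we obtain $\frac12\log(1+U)$ if $l=1$ and $-\frac12\log(1-U)$ if $l=2$.

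If there are loops in several classes, then there are two or three loops, all at one vertex.
Two loops cut out a quadrilateral, with symmetry of order $4$.
Three cut out two triangles, with symmetry of order $6$.
Inclusion-exclusion over classes gives $F_0$.

To find $V$ we subtract the contribution of the tori with loops.
Those with exactly two loop classes $a,b$ have the two classes $a\pm b$ of length $2$.
Those with loop classes $a,b,a+b$ have the three classes $a-b$, $2a+b$ and $a+2b$.
Together they contribute $2(\kappa_4/4-\delta/2)+\delta/2=\lambda/2$.

Suppose finally that there is exactly one loop class $b$, and let $a$ be a class of length $2$.
We sum over non-empty sets of loops and non-empty sets of $2$-cycles of class $a$, with a sign $-1$ for each element.
Each $2$-cycle meets each loop, so at most two loops are chosen.

With one loop, at $u$, the symmetry has order $2$.
Either the cycles form a fan, and the remaining face is a hexagon counted by $J$.
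Or the two outer cycles have their second vertex in common, and two triangles remain.
Only chords from $u$ to $u$ are forbidden here.
Any other loop has class $b$ and fits in just one face, so it creates no double edge.
This gives $\frac12(\varphi J-\Lambda\delta)$.

With two loops, the symmetry has order $4$.
There is either one $2$-cycle and two quadrilaterals, or two $2$-cycles and four triangles.
This gives $\frac14(\delta^2-\kappa_4^2)$.
\end{proof}

\subsection{Several classes}

For a loopless torus, the sum of $(-1)^{|\mathcal Y|}$ over all sets $\mathcal Y$ of $2$-cycles is $1$ if the torus is polyhedral and $0$ otherwise.
We group the sets by their union $\Gamma$.
A \emph{bundle} is the set of edges of $\Gamma$ between two adjacent vertices.
Any two of its edges form a primitive class, so the corresponding lattice vectors are distinct modulo $2$, and a bundle has at most four edges.
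A $3$-bundle has classes $a,b,a+b$ and one hexagonal face.
A $4$-bundle has classes $a,b$ twice each and $a\pm b$ once each, and two quadrilateral faces.
Their symmetry groups have orders $6$ and $8$.
The signed numbers of ways to cover a bundle of size $2,3,4$ by $2$-cycles are
\[ c_2=-1,\qquad c_3=2,\qquad c_4=-3 . \]

The non-empty sets $\mathcal Y$ within a single class contribute $-V$ in total.
Some of them contain both cycles of that class in a $4$-bundle, so that their union has several classes.
In such a set, each face of the bundle holds a possibly empty fan and contributes $(\lambda-\delta)-\lambda\Lambda=\Lambda-\delta$.
These sets therefore contribute $Z=\frac28(\Lambda-\delta)^2$.
Hence the graphs $\Gamma$ with a single class contribute $-V-Z$.

By Lemma~\ref{lem:fill}, a graph $\Gamma$ with several classes contributes the product of the $c_j$ of its bundles and the $[\omega]$ of its faces, divided by its number of symmetries.
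Its bundles either share a vertex, or form a triangle, or include two disjoint ones.

\medskip\noindent\textbf{The bundles share a vertex $u$.}
We count these graphs together with a choice of $u$.
If all bundles have size $2$, two cycles meet only at $u$, so they form fans in classes $a,b$ or in classes $a,b,a+b$.
Two fans leave an octagon.
A fan with $r=1$ puts the same vertex at two opposite corners of it, which lowers $O$ by $\Pi^2$.
Three fans leave two hexagons.
These cases give
\[ Y_1=\tfrac14\big(O-2\Pi^2-2\Lambda(O-\Pi^2)+\Lambda^2O\big),\qquad Y_2=-\tfrac16\varphi^3H^2 . \]
If there is a $3$-bundle $uv$, the other bundles lie in its hexagon.
There is a possibly empty fan for each pair of $u$-corners, and at most one more $3$-bundle.
Without a second $3$-bundle, each fan contributes $-\Lambda$ and replaces a letter $v$ of the central face by a new letter.
With one, there are three quadrilaterals, each contributing $\lambda-\lambda\Lambda=\Lambda$.
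If there is a $4$-bundle, each of its faces holds a possibly empty fan.
We get
\[ Y_3=\tfrac23\big(H_3-3\Lambda(H-\pi)+3\Lambda^2H-\Lambda^3H\big),\qquad Y_4=\tfrac46\Lambda^3,\qquad Y_5=-\tfrac34(\Lambda-\delta)^2 . \]
The graphs consisting of a single bundle have been counted twice, which is corrected by
\[ Y_6=-\tfrac26H_3+\tfrac38(\lambda-\delta)^2 . \]

\medskip\noindent\textbf{The bundles form a triangle.}
If some bundle has size $3$ or $4$, the third vertex lies in one of its faces and is joined to at least two corners of each kind.
If all sizes are $2$, either two cycles are homotopic and touch, while the third crosses both, or the three cycles cross pairwise.
This gives the following list, whose total we call $Y_7$.
\begin{center}
\begin{tabular}{llcl}
\hline
sizes & faces & symmetries & contribution\\ \hline
$3,3,3$ & $6$ triangles & $18$ & $\frac49\delta^3$\\[2pt]
$3,3,2$ & $4$ triangles, $uvuw$ & $2$ & $-2\delta^2\lambda$\\[2pt]
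$4,2,2$ & $4$ triangles, $uvuv$ & $4$ & $-\frac34\delta^2(\lambda-\delta)$\\[2pt]
$3,2,2$ & $2$ triangles, $uvuw$, $vuvw$ & $2$ & $\delta\lambda^2$\\[2pt]
$3,2,2$ & $3$ triangles, $uvuvw$ & $1$ & $2\delta(\pi-\delta\kappa_4)$\\[2pt]
$2,2,2$ & $2$ triangles, $uwuvwv$ & $2$ & $-\frac12\delta(B-\kappa_4^2)$\\[2pt]
$2,2,2$ & $2$ triangles, $uvwuvw$ & $6$ & $-\frac16\delta(\kappa_6-3\kappa_4^2)$\\[2pt] \hline
\end{tabular}
\end{center}

\medskip\noindent\textbf{Two bundles are disjoint.}
They are $2$-bundles of one class $a$.
Call a bundle \emph{transverse} if it contains a cycle of another class.
A transverse bundle meets every non-transverse one, so it joins the two disjoint bundles.
Hence the transverse bundles form a non-empty subgraph of $K_{2,2}$.
There are three possibilities, and in the first two the class $a$ is determined by $\Gamma$.

(i) \emph{There is one transverse bundle $pq$.}
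The others form a fan at $p$ and a fan at $q$.
Each of the two regions between the fans contains one or two edges $pq$.
With two edges it contributes $\lambda^2$.
With one edge it contributes $h=B+\delta$, where $\delta$ accounts for the \emph{pinched} case, in which its two bounding cycles touch.
Two situations must be excluded.
If both regions are pinched and some fan has $r=1$, the gluing is degenerate or the other fan contains a $4$-bundle.
If exactly one region is pinched and both fans have $r=1$, the bundles form a triangle.
Exchanging $p$ with $q$ and reversing $a$ generate a group of order $4$, so
\[ Y_8=\tfrac14\Big(\varphi^2\big(-h^2+4h\lambda^2-3\lambda^4\big)+\delta^2(\varphi^2-\Lambda^2)+2\delta(B-2\lambda^2)\Big). \]

(ii) \emph{There are two transverse bundles $pq$ and $pq'$.}
The others are $qq'$ and a fan at $p$.
In each of the two annuli between these, the edges from $p$ end successively at $qq'$, $q'q$, $qq'q$ or $q'qq'$.
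The first two arrangements contribute $\pi$ each, and the last two $\delta\lambda$ each.
The symmetry again has order $4$, and
\[ Y_9=\tfrac14\varphi\big(4c_2^2\pi^2+8c_2c_3\pi\delta\lambda+2(c_2c_4+c_3^2)\delta^2\lambda^2\big)=\varphi\big(\pi^2-4\pi\delta\lambda+\tfrac72\delta^2\lambda^2\big). \]

(iii) \emph{Two transverse bundles are disjoint.}
Then $\Gamma$ has four vertices and contains a $2\times2$ toroidal grid, which has $16$ symmetries.
Any further bundle consists of diagonals of its four faces, and joins one of two pairs of vertices.
If both pairs are used, each occupies two faces.
Of these six configurations, two contain three grids and four contain two.
Therefore
\[ Y_{10}=\tfrac1{16}\Big(\kappa_4^4+2\big(6c_2\delta^2\kappa_4^2+4c_3\delta^3\kappa_4+c_4\delta^4\big)+\big(\tfrac23+\tfrac42\big)\delta^4\Big). \]

\subsection{Proof of Theorem~\ref{thm:torus}}

The unrooted generating function of polyhedral triangulations is
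\[ F=F_0-V-Z+Y_1+\cdots+Y_{10}. \]
We insert the polynomials listed above.
All powers of $1+U$ cancel from the denominators, leaving
\[ F=\tfrac1{24}\log\frac{1+U}{1-3U}+\tfrac12\log\frac{1-U}{1+U}+\frac{U^2M_1}{12(1-U)^3}+\frac{M_2}{144}, \]
where
\begin{align*}
M_1={}&-10+80U-134U^2-152U^3+514U^4-408U^5\\
&-78U^6+264U^7-18U^8-108U^9+42U^{10},\\
M_2={}&120U+96U^2-608U^3-672U^4+1824U^5+424U^6\\
&-312U^7-351U^8-776U^9+1068U^{10}-192U^{11}-30U^{12}.
\end{align*}
In particular $F=\frac1{21}U^7+\frac{131}{48}U^8+\cdots$.
Applying the rooting operator $\frac{6U(1+U)}{1-3U}\frac{d}{dU}$ gives the stated formula.\qed

\end{document}
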